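# Bound states in the continuum and Fano resonances in finite arrays of subwavelength resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite metascreen can carry a bound state in the continuum, which a small asymmetry $\epsilon$ turns into a Fano resonance. We determine what remains of both when the screen is cut down to a patch of arbitrary Lipschitz shape, $N$ periods across. We treat the three-dimensional Helmholtz transmission problem at a fixed high contrast, for dimers whose bound state lies at the top of the subwavelength band structure. On the scale $N^{-2}$, the resonances converge, with multiplicities, to the Dirichlet eigenvalues of a non-self-adjoint elliptic operator. This proves the $N^2$ law for the quality factor. We compute the limiting transmission spectrum and prove that it agrees with the Fano line of the infinite screen if and only if $N|\epsilon|\to\infty$.

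**Mathematics Subject Classification:** 35J05, 35B34, 35P25, 47B35.

**Keywords:** bound state in the continuum, Fano resonance, finite metascreen, quality factor, capacitance matrix, Toeplitz operator

## 1 Introduction

A bound state in the continuum is a mode which does not radiate although its frequency would allow it to [12]. When the symmetry protecting it is broken, it produces the sharp asymmetric line named after Fano [8]. Both notions refer to infinite periodic structures. A real sample is finite, and by Rellich's lemma all of its modes radiate. One therefore needs to know how long these modes live, and how large the sample must be for the predicted line to appear.

Ammari, Davies, Hiltunen, Lee and Yu [1] established the bound state and the Fano line for infinite screens of high-contrast dimers. They closed by asking how well the infinite screen approximates a large finite one. We answer this question when the bound state is a non-degenerate global maximum of the subwavelength band structure (Assumption 2.1).

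Let $\epsilon$ be the angle by which the dimers are tilted. Near the bound state, the infinite screen has the complex dispersion relation
$$\omega=\omega_0+\mathfrak q(\alpha)+\mu\epsilon^2+O(|\alpha|^4+\epsilon^4),$$
where $\mathfrak q$ is a complex quadratic form. Keep only the dimers in a dilated domain $N\Omega$, and let $\mathcal L=\mathfrak q(-\mathrm i\nabla)$ with Dirichlet conditions on $\partial\Omega$. For bounded $N\epsilon$, the resonances within $O(N^{-2})$ of $\omega_0$ are
$$\omega_0+\mu\epsilon^2+\nu_jN^{-2}+o(N^{-2}),$$
where $\nu_j$ are the eigenvalues of $\mathcal L$. In the same regime, the transmission coefficient is
$$t_N=t_{\rm bg}+b\,(N\epsilon)^2\,m\big(N^2(\omega-\omega_0-\mu\epsilon^2)\big)+o(1),\qquad m(\zeta)=\frac1{|\Omega|}\int_\Omega(\zeta-\mathcal L)^{-1}1 .$$
The Fano line of the infinite screen is obtained by replacing $m(\zeta)$ with $1/\zeta$.

The rigorous theory of Fano anomalies concerns infinite structures, including slabs [19], metallic gratings [16], dielectric metasurfaces [6] and nonlinear metascreens [5]. For large finite resonator arrays, defect modes and the density of states are known to converge in the capacitance approximation [2, 3, 4]. Those results do not resolve the radiative widths studied here. The effect of truncation on the poles of a one-dimensional array is considered in [17]. In physics, the $N^2$ law and the description by a slowly varying envelope are well known from computations, experiments and coupled-wave models [7, 11, 15, 18, 21], as is the $\epsilon^{-2}$ law for infinite screens [14]. To our knowledge, the finite-size laws have not previously been proved for a planar array governed by the wave equation.

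Our scaling limit follows the idea behind the classical theorems on extreme eigenvalues of Toeplitz and convolution operators [13, 20]. Here, however, the symbol is operator-valued, non-Hermitian and unbounded on the circle $|\alpha|=\omega$. Moreover, the resonances lie in the lower half-plane, where the lattice sums diverge. We first derive a coercivity estimate from the capacitance matrix (Lemma 3.2) and extend it below the real axis (Lemma 4.1). We then characterize the resonances (Theorem 4.3) and the line shape (Theorem 5.2). A stability estimate valid for every finite set of dimers (Proposition 6.1) leads to the criterion $N|\epsilon|\to\infty$ (Theorem 6.2). Finally, we verify all hypotheses for an open family of spherical dimers (Proposition 6.3).

## 2 Finite metascreens

We use the model of [1], with period and exterior wave speed equal to $1$. Write $x=(x',x_3)$, $Y=(-\frac12,\frac12)^2\times\mathbb R$ and $Y^*=[-\pi,\pi]^2$. The dimer $D=D_1\cup D_2\Subset Y$ consists of two connected Lipschitz domains with disjoint closures. We assume
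$$\mathcal PD_1=D_2,\qquad \mathcal P_3D_j=D_j,$$
where $\mathcal Px=-x$ and $\mathcal P_3x=(x',-x_3)$. Let $\mathcal R_\epsilon$ be the rotation by the angle $\epsilon$ about a fixed horizontal axis through the origin. For $\Lambda\subset\mathbb Z^2$, set $D^\epsilon=\mathcal R_\epsilon D$ and $\mathcal C=\bigcup_{n\in\Lambda}(D^\epsilon+(n,0))$. We study
$$\begin{cases}\Delta u+\omega^2u=0&\text{in }\mathbb R^3\setminus\overline{\mathcal C},\\ \Delta u+\omega^2v_b^{-2}u=0&\text{in }\mathcal C,\\ u|_+=u|_-,\quad \delta\,\partial_\nu u|_+=\partial_\nu u|_-&\text{on }\partial\mathcal C,\\ u-u^{\rm in}\ \text{is outgoing.}\end{cases}\tag{2.1}$$

The infinite screen corresponds to $\Lambda=\mathbb Z^2$. Its transmission and reflection coefficients for $u^{\rm in}=e^{\mathrm i\omega x_3}$ are denoted by $t_\infty$ and $r_\infty$. The finite screens correspond to
$$\Lambda_N=\mathbb Z^2\cap N\Omega,$$
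where $\Omega\subset\mathbb R^2$ is a bounded Lipschitz domain. For these, $u-u^{\rm in}=\frac{e^{\mathrm i\omega|x|}}{4\pi|x|}\big(u^{\rm far}(x/|x|)+o(1)\big)$ at infinity. With the same incident wave, we define
$$t_N=1+\frac{\mathrm i\,u^{\rm far}(e_3)}{2\omega|\Lambda_N|},\qquad r_N=\frac{\mathrm i\,u^{\rm far}(-e_3)}{2\omega|\Lambda_N|}.$$
These are the specular amplitudes per unit area. By the optical theorem, $2\operatorname{Re}(1-t_N)$ is the extinction cross-section per cell.

### 2.1 Band structure

The capacitance matrix $C^\alpha$ of the untilted screen is defined by
$$\overline V\cdot C^\alpha V=\min\Big\{\int_Y|\nabla u|^2:\ u\text{ is }\alpha\text{-quasiperiodic},\ u=V_j\text{ on }D_j\Big\}.$$
Let $\lambda_2^\alpha$ be its larger eigenvalue and put $\lambda_0=\lambda_2^0$. The eigenvector for $\lambda_0$ is $(1,-1)$, and it gives rise to the bound state of [1].

**Assumption 2.1.** There is $c>0$ such that $\lambda_2^\alpha\le\lambda_0-c|\alpha|^2$ for all $\alpha\in Y^*$.

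This assumption is in force throughout. After Lemma 3.2, the contrast $\delta$ is small but **fixed**, and constants may depend on it. Integrals over Fourier variables are taken with respect to Lebesgue measure divided by $(2\pi)^2$.

## 3 Green's functions and Toeplitz formulation

### 3.1 The symbol

Let $X$ be the dual of $H^1(D)$, regarded as the distributions in $H^{-1}(\mathbb R^3)$ supported in $\overline D$. We write $\int\sigma\varphi$ for the pairing, and $Q(\sigma)=(Q_1,Q_2)$ for the charges $Q_j=\int\sigma\chi_{D_j}$. Sources on a tilted or translated dimer are identified with elements of $X$ by the rigid motion. Define $T:H^1(D)\to X$ by
$$\int (Tu)\varphi=\int_D(\delta^{-1}-1)\nabla u\cdot\nabla\varphi-\omega^2(\delta^{-1}v_b^{-2}-1)u\varphi .$$
Put $\omega^2=\delta\lambda v_b^2/|D_1|$. Splitting off the locally constant functions shows that $T^{-1}$ exists and is analytic in $(\delta,\lambda)$ near $(0,\lambda_0)$, with
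$$\int\overline{\sigma'}\,T^{-1}\sigma=-\lambda^{-1}Q(\sigma)\cdot\overline{Q(\sigma')}+O(\delta).$$

Let $G^\omega=e^{\mathrm i\omega|x|}/(4\pi|x|)$, and let $\sigma_n$ be $-T$ applied to the restriction of $u$ to the $n$th dimer. Then $u=u^{\rm in}+G^\omega*\sigma$, where $\sigma$ is the total source. Thus (2.1) is equivalent to
$$\mathfrak a(\sigma,\sigma'):=\sum_{n\in\Lambda}\int\overline{\sigma_n'}\,\big(T^{-1}\sigma_n+G^\omega*\sigma\big)=-\sum_{n\in\Lambda}\int\overline{\sigma'_n}\,u^{\rm in}\qquad\text{for all }\sigma'\in X^\Lambda.\tag{3.1}$$
For finite $\Lambda$, the form $\mathfrak a$ is holomorphic in $\omega$. The resonant frequencies are its characteristic values, counted with their multiplicities in the sense of [10].

Set $\hat\sigma(\alpha)=\sum_n\sigma_ne^{-\mathrm i\alpha\cdot n}$ and $\beta=\sqrt{\omega^2-|\alpha|^2}$, with $\beta=\mathrm i|\beta|$ when $|\alpha|>\omega>0$. For a source on $D^\epsilon$, define
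$$\mathsf e(\sigma)=\int\sigma\,e^{-\mathrm i\alpha\cdot x'}\cos\beta x_3,\qquad \mathsf o(\sigma)=\int\sigma\,e^{-\mathrm i\alpha\cdot x'}\frac{\sin\beta x_3}\beta .$$
Both functionals are entire in $\alpha$ and $\omega^2$.

**Lemma 3.1.** *For finitely supported sequences and real $\omega$,*
$$\mathfrak a(\sigma,\sigma')=\int_{Y^*}A(\hat\sigma,\hat\sigma')\,\mathrm d\alpha,\qquad A=H+\frac{\mathrm i}{2\beta}\,\mathsf e\otimes\overline{\mathsf e}+\frac{\mathrm i\beta}2\,\mathsf o\otimes\overline{\mathsf o}.\tag{3.2}$$
*The form $H$ is Hermitian for real parameters. It is analytic in $(\alpha,\delta,\lambda,\epsilon)$ near $Y^*\times\{(0,\lambda_0,0)\}$. For $\operatorname{Im}\omega>0$, the integral formula holds with the analytic continuation of $A$.*

*Proof.* For $\operatorname{Im}\omega>0$, Plancherel's theorem gives the formula, with $A$ equal to $T^{-1}$ plus the form with kernel
$$G^{\alpha,\omega}(x)=\frac{\mathrm i\,e^{\mathrm i\alpha\cdot x'}\cos\beta x_3}{2\beta}+\Big[-\frac{e^{\mathrm i\alpha\cdot x'}\sin\beta|x_3|}{2\beta}+\sum_{p\in2\pi\mathbb Z^2\setminus0}\frac{e^{\mathrm i(\alpha+p)\cdot x'-\kappa_p|x_3|}}{2\kappa_p}\Big],$$
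where $\kappa_p=\sqrt{|\alpha+p|^2-\omega^2}$. By the addition formula for the cosine, the first term gives the two rank-one terms in (3.2).

The bracket is a Hermitian kernel, analytic in $(\alpha,\omega^2)$. On $(-1,1)^2\times\mathbb R$ it equals $\cos(\omega|x|)/(4\pi|x|)$ plus a solution of the homogeneous Helmholtz equation. Only this real-analytic remainder is affected by the rotation. This proves the claims about $H$. We may let $\operatorname{Im}\omega\downarrow0$ because $1/\beta$ is uniformly integrable. ∎

The form $A=A(\alpha,\omega,\epsilon)$, and each of its three terms, has the following symmetries:
$$\begin{aligned}A(\alpha,\omega,\epsilon)(\sigma,\sigma')&=A(-\alpha,\omega,\epsilon)(\mathcal P\sigma,\mathcal P\sigma')\\&=A(\alpha,\omega,-\epsilon)(\mathcal P_3\sigma,\mathcal P_3\sigma')\\&=A(-\alpha,\omega,\epsilon)(\overline{\sigma'},\overline\sigma).\end{aligned}\tag{3.3}$$

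### 3.2 The bound state and a coercivity estimate

Write $\operatorname{Re}_+z=\operatorname{Re}z+\operatorname{Im}z$ and $X'=\{\rho\in X:Q_1=Q_2\}$. Given $\sigma_*$ with $Q(\sigma_*)=(1,-1)$, we decompose each source as $\sigma=s\sigma_*+\rho$, with $s\in\mathbb C$ and $\rho\in X'$.

**Lemma 3.2.** *For each sufficiently small $\delta>0$ there are a real frequency $\omega_0=\sqrt{\delta\lambda_0v_b^2/|D_1|}\,(1+O(\delta))$ and a real source $\sigma_*$ with the following properties.*

*(i) The source $\sigma_*$ is $\mathcal P$-odd and $\mathcal P_3$-even, and $Q(\sigma_*)=(1,-1)$.*

*(ii) The form $A_0=A(0,\omega_0,0)$ satisfies $A_0(\sigma_*,\cdot)=A_0(\cdot,\sigma_*)=0$, and $a:=\partial_\omega A(0,\omega_0,0)(\sigma_*,\sigma_*)>0$.*

*(iii) For real $(\omega,\epsilon)$ near $(\omega_0,0)$ and all $\alpha\in Y^*$ with $|\alpha|\ne\omega$,*
$$\operatorname{Re}_+A(\sigma,\sigma)\ge c\big(|\alpha|^2|s|^2+\|\rho\|^2\big)-C\big(|\omega-\omega_0|+\epsilon^2\big)|s|^2.\tag{3.4}$$

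*Proof.* In Steps 1 and 2 we take $\delta=\epsilon=0$ and $\lambda=\lambda_0$, so that $\omega=0$.

*Step 1.* For $\alpha\neq0$ we have $A(\sigma,\sigma)=E-|Q|^2/\lambda_0$, where $E=\int_Y|\nabla u|^2$ and $u=G^{\alpha,0}*\sigma$. Every $\alpha$-quasiperiodic $\varphi$ of finite energy satisfies
$$\Big|\int\sigma\overline\varphi\Big|\le E^{1/2}\|\nabla\varphi\|_{L^2(Y)}.$$
Extending functions from $D$ gives $\|\sigma\|^2\le CE$. Taking for $\varphi$ the capacitary potential with values $Q$ gives $|Q|^2\le\lambda_2^\alpha E$. Assumption 2.1 therefore yields
$$A(\sigma,\sigma)\ge(1-\lambda_2^\alpha/\lambda_0)E\ge c|\alpha|^2\|\sigma\|^2.\tag{3.5}$$

At $\alpha=0$, the kernel in $H$ is the periodic Green's function $G^{0,0}$, given by the bracket in the proof of Lemma 3.1. The same argument gives $H(\rho,\rho)\ge c\|\rho\|^2$ when $Q(\rho)=0$. Let $\sigma_*$ be the charge of the odd periodic capacitary potential with values $\pm1/\lambda_0$. Then (i) holds and $H(\sigma_*,\cdot)=0$ at $\alpha=0$.

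*Step 2.* We claim that, for large $M$ and small $\varkappa$, the form $F=H+M\,\mathsf e\otimes\overline{\mathsf e}$ satisfies
$$F(\sigma,\sigma)\ge c\big(|\alpha|^2|s|^2+\|\rho\|^2\big),\qquad|\alpha|\le\varkappa.\tag{3.6}$$
We have $H(\sigma_*,\cdot)=O(|\alpha|)$. Also $H(\sigma_*,\sigma_*)=O(|\alpha|^2)$, because it is even in $\alpha$ by (3.3).

Suppose first that $\mathsf e(\sigma)=0$. Then $Q(\rho)=O(|\alpha|)\|\sigma\|$, so Step 1 gives $H(\sigma,\sigma)\ge c\|\rho\|^2-C|\alpha|^2|s|^2$. By (3.2) and (3.5), we also have $H(\sigma,\sigma)\ge c|\alpha|^2\|\sigma\|^2$. A convex combination proves (3.6) on $\ker\mathsf e$.

A general source is $\tilde\sigma+\mathsf e(\sigma)v$, with $\tilde\sigma\in\ker\mathsf e$ and $v$ bounded. The cross term in $H$ is $O(|\alpha||\tilde s|+\|\tilde\rho\|)\,|\mathsf e(\sigma)|$. It is absorbed when $M$ is large.

*Step 3.* Take $\alpha=\epsilon=0$ and $(\delta,\lambda)$ near $(0,\lambda_0)$. Since $F$ is coercive on $X'$, there is a unique $\tilde\sigma\in\sigma_*+X'$ with $F(\tilde\sigma,X')=0$. By uniqueness, it is real and satisfies (i). The real-analytic function $F(\tilde\sigma,\tilde\sigma)$ vanishes at $(0,\lambda_0)$, where its $\lambda$-derivative is $2/\lambda_0^2$. The implicit function theorem gives a zero $\lambda(\delta)$. This defines $\omega_0$ and the new $\sigma_*=\tilde\sigma$. By parity, $\mathsf e(\sigma_*)=\mathsf o(\sigma_*)=0$ at $\alpha=\epsilon=0$, for all $\omega$. This proves (ii).

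In the coordinates $(s,\rho)$, the $ss$, $s\rho$ and $\rho\rho$ entries of $F(\alpha)$ differ from those at $\delta=0$ by $O(\delta|\alpha|^2)$, $O(\delta|\alpha|)$ and $O(\delta)$, respectively. Hence (3.6) persists for small $\delta$.

*Step 4.* Now vary $\omega$ and $\epsilon$. The $ss$ entry of $F$ is even in $\epsilon$, so it changes by $O(|\omega-\omega_0|+\epsilon^2)$. The other entries change by $O(|\omega-\omega_0|+|\epsilon|)$. Thus $F$ satisfies the bound (3.4) for $|\alpha|\le\varkappa$.

Decrease $\varkappa$ so that $2M\varkappa\le1$, and take $\delta$ so small that $\omega\le\varkappa/2$. For $|\alpha|\le\varkappa$ we then have $|\beta|\le\varkappa$, and
$$\operatorname{Re}_+A(\sigma,\sigma)\ge F(\sigma,\sigma)-\tfrac\varkappa2|\mathsf o(\sigma)|^2 .$$
Since $\mathsf o(\sigma)=\mathsf o(\rho)+O(\epsilon)s$, the last term is absorbed if $\varkappa$ was chosen small enough. For $|\alpha|\ge\varkappa$, the form $A$ is a small perturbation of the coercive form in (3.5). ∎

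**Remark 3.3.** Steps 3 and 4 also apply at $\delta=0$, with the perturbation being a small translation of $D_1$ and $D_2$ by opposite horizontal vectors. They give $A(\sigma,\sigma)\ge c|\alpha|^2\|\sigma\|^2$ for the translated dimer. Evaluating this on the capacitary charge of the top eigenvector of $C^\alpha$ shows that Assumption 2.1 is stable under such translations.

### 3.3 The dispersion relation

For $|\alpha|\le\omega_0/2$ and $(\omega,\epsilon)$ near $(\omega_0,0)$, with $\omega$ possibly complex, $A$ is analytic and invertible on $X'$. Define $w,w^\sharp\in\sigma_*+X'$ by $A(w,X')=0$ and $A(X',w^\sharp)=0$. Put $\mathcal D=A(w,w)=A(w,w^\sharp)$. Then
$$A(s\sigma_*+\rho,\,s'\sigma_*+\rho')=\mathcal D\,s\overline{s'}+A\big(\rho-s(w-\sigma_*),\,\rho'-s'(w^\sharp-\sigma_*)\big).\tag{3.7}$$
By (3.3), $\mathcal D$ is even in $\alpha$ and even in $\epsilon$. There are therefore a quadratic form $\mathfrak q$ and a number $\mu$ such that
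$$\mathcal D=a\big(\omega-\omega_0-\mathfrak q(\alpha)-\mu\epsilon^2\big)+O\big((|\omega-\omega_0|+|\alpha|^2+\epsilon^2)^2\big).\tag{3.8}$$
The zeros of $\mathcal D$ form the leaky band of the infinite screen.

For real parameters, $\operatorname{Im}\mathcal D=|\mathsf e(w)|^2/(2\beta)+\beta|\mathsf o(w)|^2/2$. Parity gives $\mathsf o(w)=0$ at $\epsilon=0$, and $\mathsf e(w)=0$ at $\alpha=0$. Let $k=\partial_\epsilon[\mathsf o(w)]$, with all derivatives taken at $(0,\omega_0,0)$. Using also (3.4), we obtain
$$\operatorname{Re}_+\mathfrak q(\xi)\le-c|\xi|^2,\qquad\operatorname{Im}\mathfrak q(\xi)=-\frac{|\xi\cdot\nabla_\alpha[\mathsf e(w)]|^2}{2a\omega_0},\qquad\gamma:=-\operatorname{Im}\mu=\frac{\omega_0|k|^2}{2a}.\tag{3.9}$$

Let $\mathcal L=\mathfrak q(-\mathrm i\nabla)$ be the operator in $L^2(\Omega)$ with form domain $H_0^1(\Omega)$. By (3.9), it is invertible, its resolvent is compact, and its numerical range lies in $\{\operatorname{Im}\le0\}$.

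It has infinitely many eigenvalues $\nu_j$. Indeed, $\mathcal L^{-1}$ has singular values $O(1/j)$ and numerical range in a sector of opening less than $\pi$. A compact operator with numerical range in a sector of opening $\pi/p$ and singular values $o(j^{-1/p})$ has a complete system of root vectors [9, Chapter V, §6].

If $\operatorname{Im}\mathfrak q\not\equiv0$, then Poincaré's inequality in one direction gives $\sup_j\operatorname{Im}\nu_j<0$.

## 4 Characterization of the resonances of large arrays

For a sequence $\sigma_n=s_n\sigma_*+\rho_n$ and $h>0$, define
$$\|\sigma\|_h^2=\int_{Y^*}(|\alpha|^2+h^2)|\hat s|^2+\|\hat\rho\|^2\,\mathrm d\alpha .$$
We write $\|s\|$ for the $\ell^2$ norm. In this section $\omega=\omega_0+z/N^2$, where $z\in\mathbb C$ and $N\epsilon$ are bounded. All sequences are supported in $\Lambda_N$.

Let $\mathfrak a^{\rm lo}$ be the part of the integral (3.2) over $|\alpha|<\omega_0/2$, and put $\mathfrak a^{\rm hi}=\mathfrak a-\mathfrak a^{\rm lo}$. Both are holomorphic near $\omega_0$. The next lemma compensates for the failure of (3.2) when $\operatorname{Im}\omega<0$.

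**Lemma 4.1.** *For large $N$,*
$$|\mathfrak a^{\rm hi}_\omega(\sigma,\sigma')-\mathfrak a^{\rm hi}_{\omega_0}(\sigma,\sigma')|\le CN^{-1/4}\|\sigma\|_{1/N}\|\sigma'\|_{1/N},\tag{4.1}$$
$$\operatorname{Re}_+\mathfrak a_\omega(\sigma,\sigma)\ge c\|\sigma\|_{1/N}^2-CN^{-2}\|s\|^2.\tag{4.2}$$

*Proof.* Normalize $\|\sigma\|_{1/N}=\|\sigma'\|_{1/N}=1$, and let $\phi(\omega)=\mathfrak a^{\rm hi}_\omega(\sigma,\sigma')$. We have two bounds on $\phi$.

For $\operatorname{Im}\omega>0$, formula (3.2) and $|\beta|^2\ge c\operatorname{Im}\omega$ give $|\phi|\le C(\operatorname{Im}\omega)^{-1/2}$.

For $|\omega-\omega_0|\le2/N$, the factor $e^{\mathrm i\omega|x-y|}$ is bounded on the array, so every block of $\mathfrak a$ is bounded. There are $O(N^2)$ cells, and $\|\sigma\|_{\ell^2}\le CN$. Hence $|\phi|\le CN^4$.

Expand $\phi=\sum c_j(\omega-\omega_1)^j$ about $\omega_1=\omega_0+\mathrm i\theta$, where $\theta=N^{-7/6}$. Cauchy's estimates on the discs of radii $\theta/2$ and $1/N$ give
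$$|c_j|\le C\min\{\theta^{-1/2}(2/\theta)^j,\ N^{4+j}\}.$$
Use the first bound for $j\le31$ and the second for $j>31$. For $|\omega-\omega_1|\le2\theta$ this yields
$$|\phi'(\omega)|\le C\theta^{-3/2}+CN^5\sum_{j>31}j\,(2N^{-1/6})^{j-1}\le CN^{7/4}.$$
Since $|\omega-\omega_0|\le CN^{-2}$, we obtain (4.1).

At $\omega_0$, the bound (4.2) follows from (3.4). Passing to $\omega$ changes $\mathfrak a^{\rm lo}(\sigma,\sigma)$ by $O(N^{-2})\|\sigma\|^2_{\ell^2}$, and the change in $\mathfrak a^{\rm hi}$ is controlled by (4.1). ∎

We associate with $\sigma$ two envelopes $f_N$ and $g_N$ on $\mathbb R^2$. Their Fourier transforms vanish outside $NY^*$, and on $NY^*$ they are
$$\hat f_N(\xi)=N^{-3}\hat s(\xi/N),\qquad\hat g_N(\xi)=N^{-2}\hat\rho(\xi/N).$$
Then $\|\sigma\|^2_{1/N}=N^2(\|f_N\|_{H^1}^2+\|g_N\|_{L^2}^2)$ and $\|s\|=N^2\|f_N\|_{L^2}$.

For $\tau\in\mathbb R$, let $Wf=-\mathrm i\nabla f\cdot\nabla_\alpha w+\tau f\,\partial_\epsilon w$. Define $W^\sharp$ in the same way from $w^\sharp$. On $H_0^1(\Omega)\times L^2(\Omega;X')$, set
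$$\mathfrak b\big((f,g),(f',g')\big)=a\big\langle(z-\mu\tau^2-\mathcal L)f,f'\big\rangle+\int_\Omega A_0(g-Wf,\ g'-W^\sharp f').\tag{4.3}$$

**Lemma 4.2.** *Suppose that $z_N\to z$, $N\epsilon_N\to\tau$ and $\|\sigma^N\|_{1/N}\le CN$. Along a subsequence, $f_N\to f$ strongly and $g_N\rightharpoonup g$ weakly in $L^2$, where $(f,g)\in H_0^1(\Omega)\times L^2(\Omega;X')$. Also $\hat f_N(0)\to\int f$ and $\hat g_N(0)\rightharpoonup\int g$.*

*If $f'\in C_c^\infty(\Omega)$, $g'\in C_c^\infty(\Omega)\otimes X'$ and $\sigma'^N_n=Nf'(n/N)\sigma_*+g'(n/N)$, then*
$$N^{-2}\mathfrak a(\sigma^N,\sigma'^N)\to\mathfrak b\big((f,g),(f',g')\big).$$

*Proof.* On $NY^*$, the function $\hat f_N$ is the Fourier transform of the measure with mass $N^{-3}s_n$ at $n/N$. These measures are supported in $\Omega$ and have bounded total variation. Along a subsequence, their Fourier transforms converge locally uniformly. The $H^1$ bound controls the tails, so $f_N\to f$ in $L^2$. The limit belongs to $H^1(\mathbb R^2)$ and is supported in $\overline\Omega$, hence $f\in H_0^1(\Omega)$. For $g_N$, extract a weak limit and apply the argument with measures to each scalar component.

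By Poisson summation, the envelopes of $\sigma'^N$ have Fourier transforms $\hat f'+O(N^{-\infty})$ and $\hat g'+O(N^{-\infty})$ on $NY^*$. In particular, $\hat\sigma'^N=O(N^{-\infty})$ for $|\alpha|\ge\omega_0/2$. Since $1/\beta$ is integrable, (3.2) and (4.1) give $N^{-2}\mathfrak a^{\rm hi}(\sigma^N,\sigma'^N)\to0$.

In $\mathfrak a^{\rm lo}$, substitute $\alpha=\xi/N$ and use (3.7). By (3.8), $N^2\mathcal D\to a(z-\mathfrak q(\xi)-\mu\tau^2)$. Similarly, $N(w-\sigma_*)$ and $N(w^\sharp-\sigma_*)$ tend to the symbols of $W$ and $W^\sharp$. All three quantities are bounded by $C(1+|\xi|^2)$, and $\hat f'$, $\hat g'$ decay rapidly. We may therefore pass to the limit. ∎

**Theorem 4.3.** *Let $N\epsilon_N\to\tau\in\mathbb R$. Let $U\subset\mathbb C$ be a bounded open set whose boundary contains no eigenvalue of $\mathcal L+\mu\tau^2$. For all large $N$, the number of resonant frequencies of the array $\Lambda_N$ in $\omega_0+N^{-2}U$ equals the number of eigenvalues of $\mathcal L+\mu\tau^2$ in $U$, both counted with multiplicity.*

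*If $z_N\to z$ and $z$ is not an eigenvalue, then for large $N$ the form $\mathfrak a$ at $\omega_0+z_N/N^2$ is invertible, uniformly with respect to $\|\cdot\|_{1/N}$ and its dual norm.*

*Proof.* Restrict $z$ to a large disc. By (4.2), there is $\kappa>0$ such that the form
$$N^{-2}\mathfrak a(\sigma,\sigma')+\kappa\langle f_N,f'_N\rangle\tag{4.4}$$
is uniformly coercive for the norm $N^{-1}\|\cdot\|_{1/N}$. Increase $\kappa$ so that $a(z-\mu\tau^2-\mathcal L)+\kappa$ is also coercive. Denote its inverse, extended by zero to $L^2(\mathbb R^2)$, by $\mathcal K(z)$.

Let $\mathcal B_N(z)$ be the operator of (4.4), and let $\mathcal E_N\sigma=f_N$. Put $\mathcal K_N=\mathcal E_N\mathcal B_N^{-1}\mathcal E_N^*$. Suppose that $u_N\rightharpoonup u$ in $L^2$ and $z_N\to z$. Lemma 4.2 applies to $\mathcal B_N^{-1}\mathcal E_N^*u_N$, and any limit satisfies
$$\mathfrak b\big((f,g),(f',g')\big)+\kappa\langle f,f'\rangle=\langle u,f'\rangle .$$
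By (4.3), this forces $g=Wf$ and $f=\mathcal K(z)u$. Hence $\mathcal K_N(z_N)u_N\to\mathcal K(z)u$ strongly. Since $\mathcal K(z)$ is compact and continuous in $z$, it follows that $\|\mathcal K_N(z)-\mathcal K(z)\|\to0$ uniformly on the disc.

The operator of $N^{-2}\mathfrak a$ is $\mathcal B_N-\kappa\mathcal E_N^*\mathcal E_N$, and $\mathcal E_N$ has finite rank. Its characteristic values and their multiplicities are thus those of $I-\kappa\mathcal K_N$. On $L^2(\Omega)$ we have
$$I-\kappa\mathcal K=a(z-\mu\tau^2-\mathcal L)\mathcal K .$$
So the characteristic values of $I-\kappa\mathcal K$ are the eigenvalues of $\mathcal L+\mu\tau^2$, with their algebraic multiplicities.

By the operator Rouché theorem [10], the total multiplicity inside a contour is unchanged by holomorphic perturbations which are small enough on the contour. This proves the first claim. The second follows because the inverse is
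$$\mathcal B_N^{-1}+\kappa\,\mathcal B_N^{-1}\mathcal E_N^*(I-\kappa\mathcal K_N)^{-1}\mathcal E_N\mathcal B_N^{-1}.\qquad∎$$

**Remark 4.4.** The quality factors $\mathcal Q_j=\operatorname{Re}\omega_j/(2|\operatorname{Im}\omega_j|)$ of these resonances satisfy
$$\frac1{\mathcal Q_j}=\frac2{\omega_0}\Big(\gamma\epsilon^2+\frac{|\operatorname{Im}\nu_j|}{N^2}\Big)+o(N^{-2}).$$
The losses due to asymmetry and to finite size therefore add. If $\epsilon=0$ and $\operatorname{Im}\mathfrak q\not\equiv0$, each $\mathcal Q_j$ is asymptotic to a positive multiple of $N^2$.

## 5 Finite metascreen scattering

For a source on $D^\epsilon$, define
$$\Phi(\sigma')=\int\overline{\sigma'}e^{\mathrm i\omega x_3},\qquad\Psi_\pm(\sigma)=\int\sigma e^{\mp\mathrm i\omega x_3}.$$
The right-hand side of (3.1) is $-\sum_n\Phi(\sigma'_n)$, and
$$(t_N-1,\ r_N)=\frac{\mathrm i}{2\omega|\Lambda_N|}\sum_n\big(\Psi_+(\sigma_n),\Psi_-(\sigma_n)\big).\tag{5.1}$$
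For the infinite screen, the average in (5.1) is replaced by the value at the solution $\sigma^\infty$ of $A(0,\omega,\epsilon)(\sigma^\infty,\cdot)=-\Phi$. By parity,
$$|\Phi(\sigma)|+|\Psi_\pm(\sigma)|\le C(|\epsilon||s|+\|\rho\|).\tag{5.2}$$

Let $\rho_{\rm bg}\in X'$ solve $A_0(\rho_{\rm bg},\cdot)=-\Phi$ on $X'$, at $(\omega_0,0)$. The corresponding coefficients $t_{\rm bg}$ and $r_{\rm bg}$ are those of the untilted infinite screen at $\omega_0$. Put
$$b=-\frac{\mathrm i\omega_0k^2}{2a},\qquad\text{so that }|b|=\gamma .$$
We first record the Fano line at fixed contrast, which is the counterpart of the formula in [1].

**Proposition 5.1.** *Let $\gamma>0$ and $\omega=\omega_0+\zeta\epsilon^2$, with $\zeta$ real and bounded. As $\epsilon\to0$,*
$$(t_\infty,r_\infty)=(t_{\rm bg},r_{\rm bg})+\frac b{\zeta-\mu}\,(1,-1)+o(1)$$
*uniformly in $\zeta$. Moreover, $|s^\infty|\le C/|\epsilon|$ and $\|\rho^\infty\|\le C$.*

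*Proof.* At $\alpha=0$, (3.3) shows that $w^\sharp=\overline w$ and that $w$ is $\mathcal P$-odd. Hence
$$\Phi(w^\sharp)=\mathrm i\omega\,\mathsf o(w),\qquad\Psi_\pm(w)=\mp\mathrm i\omega\,\mathsf o(w),\qquad\mathsf o(w)=k\epsilon+o(\epsilon).\tag{5.3}$$
By (3.7), $\sigma^\infty=s^\infty w+\rho_{\rm bg}+o(1)$, where $s^\infty=-\Phi(w^\sharp)/\mathcal D$. Now insert (3.8), and note that $|\zeta-\mu|\ge\gamma$. ∎

**Theorem 5.2.** *Suppose that $N\epsilon_N\to\tau$ and $N^2(\omega_N-\omega_0)\to z$, where $z-\mu\tau^2$ is not an eigenvalue of $\mathcal L$. Then*
$$(t_N,r_N)\to(t_{\rm bg},r_{\rm bg})+b\,\tau^2\,m(z-\mu\tau^2)\,(1,-1),\qquad m(\zeta)=\frac1{|\Omega|}\int_\Omega(\zeta-\mathcal L)^{-1}1 .$$
*If $\operatorname{Im}\mathfrak q\not\equiv0$, or if $\gamma\tau^2>0$, this applies to every real $z$.*

*Proof.* By (5.2), the right-hand side of (3.1) is at most $CN\|\sigma'\|_{1/N}$. Theorem 4.3 then gives $\|\sigma^N\|_{1/N}\le CN$, so Lemma 4.2 applies. Any limit $(f,g)$ satisfies
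$$\mathfrak b\big((f,g),(f',g')\big)=-\int_\Omega\Big(\tau\,\partial_\epsilon\Phi(\sigma_*)\overline{f'}+\Phi(g')\Big)=-\int_\Omega\Big(\mathrm i\omega_0k\tau\,\overline{f'}+\Phi(g'-W^\sharp f')\Big).$$
The second equality uses (5.3) and $\int_\Omega\nabla f'=0$. The equations decouple by (4.3), and their unique solution is
$$g=Wf+\rho_{\rm bg},\qquad f=-\frac{\mathrm i\omega_0k\tau}a\,(z-\mu\tau^2-\mathcal L)^{-1}1 .$$
In the same way, using $\int_\Omega\nabla f=0$,
$$N^{-2}\sum_n\Psi_\pm(\sigma_n^N)=N\Psi_\pm(\sigma_*)\hat f_N(0)+\Psi_\pm(\hat g_N(0))\to|\Omega|\Psi_\pm(\rho_{\rm bg})\mp\mathrm i\omega_0k\tau\int_\Omega f .$$
Since $|\Lambda_N|/N^2\to|\Omega|$, the formula follows from (5.1). The last claim follows from the location of the spectrum of $\mathcal L$ found in Section 3.3. ∎

**Remark 5.3.** The single pole of the Fano line is replaced by the poles of $m$, whose positions depend on the shape of the sample. If $N\epsilon\to0$, the anomaly disappears from $t_N$, although the corresponding infinite screen has an anomaly of size one.

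## 6 Fano-type transmission anomaly

We now assume $\gamma>0$. We fix $K>0$ and consider real frequencies with $|\omega-\omega_0|\le K\epsilon^2$, which is the scale of the Fano line. We first show that the radiation caused by the tilt stabilizes every finite array, whatever its size or shape.

**Proposition 6.1.** *There are $\epsilon_0,C>0$ with the following property. For $0<|\epsilon|\le\epsilon_0$, $|\omega-\omega_0|\le K\epsilon^2$ and every finite $\Lambda\subset\mathbb Z^2$, the form $\mathfrak a$ is invertible on $X^\Lambda$, and*
$$\|\sigma\|_{|\epsilon|}\le C\mathcal N,\qquad\mathcal N:=\sup_{0\neq\sigma'\in X^\Lambda}\frac{|\mathfrak a(\sigma,\sigma')|}{\|\sigma'\|_{|\epsilon|}} .$$

*Proof.* Write $S=\|\sigma\|_{|\epsilon|}$. By (3.4),
$$cS^2\le2\mathcal NS+C\epsilon^2\|s\|^2.\tag{6.1}$$
Taking imaginary parts in (3.2) gives
$$\int_{|\alpha|<\omega_0/2}|\mathsf o(\hat\sigma)|^2\le C\mathcal NS.\tag{6.2}$$
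We will bound $\epsilon^2\|s\|^2$ using a test source which does not see the singularity of $A$.

Let $v_*\in X'$ satisfy $A_0(\rho,v_*)=\mathsf o(\rho)$ for all $\rho\in X'$, at $(0,\omega_0,0)$. By uniqueness, $v_*$ is $\mathcal P_3$-odd. Differentiating $A(w,v_*)=0$ in $\epsilon$ gives
$$\partial_\epsilon\big[\mathsf o(\sigma_*)-A(\sigma_*,v_*)\big]=k .$$
Given $\eta\in(0,1)$, choose $v\in C_c^\infty(D)$, odd in $x_3$, with $\|v-v_*\|\le\eta$. This is possible because $C_c^\infty(D)$ is dense in $X$.

For small $\epsilon$, the function $v$ is also supported in $D^\epsilon$. Let $v_\epsilon=v\circ\mathcal R_\epsilon\in X$ represent it as a source on the tilted dimer. Since $v$ is odd in $x_3$, we have $\mathsf e(v_\epsilon)=0$ for **all** $\alpha$. The functional $\Xi=\mathsf o-A(\cdot,v_\epsilon)$ is therefore uniformly bounded on $Y^*$.

At $\epsilon=0$, parity gives $\Xi(\sigma_*)=0$ for all $\alpha$ and $\omega$. Using also $A_0(\sigma_*,\cdot)=0$, we find for $|\alpha|<\omega_0/2$ that
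$$|\Xi(\sigma_*)-k\epsilon|\le|\epsilon|\big(C\eta+C_\eta(|\alpha|+|\epsilon|)\big),\qquad\|\Xi|_{X'}\|\le C\eta+C_\eta(|\alpha|+|\epsilon|).$$

The sequence $\sigma'_n=s_nv_\epsilon$ is supported in $\Lambda$ and satisfies $\|\sigma'\|_{|\epsilon|}\le C\|s\|$. Moreover,
$$\int_{Y^*}\Xi(\hat\sigma)\overline{\hat s}=\int_{Y^*}\mathsf o(\hat\sigma)\overline{\hat s}-\mathfrak a(\sigma,\sigma').$$
The region $|\alpha|\ge\omega_0/2$ contributes $O(S^2)$ to each integral. On the remaining region we use (6.2) and the bounds on $\Xi$. This gives
$$|k||\epsilon|\,\|s\|^2\le C\big(\mathcal N+(\mathcal NS)^{1/2}+\eta S\big)\|s\|+C_\eta S^2 .$$
Multiply by $|\epsilon|$, and use $|\epsilon|\|s\|\le S$ and $k\ne0$. Then (6.1) becomes
$$cS^2\le C\mathcal NS+C\mathcal N^{1/2}S^{3/2}+(C\eta+C_\eta|\epsilon|)S^2 .$$
Choosing first $\eta$ and then $\epsilon_0$ small gives $S\le C\mathcal N$. By (3.4), $\mathfrak a$ is a finite-rank perturbation of a coercive form, so injectivity implies invertibility. ∎

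### 6.1 The size criterion

**Theorem 6.2.** *Let $\gamma>0$ and $K>0$. There is $\epsilon_0>0$ such that, for every sequence with $0<|\epsilon_N|\le\epsilon_0$,*
$$\sup_{|\omega-\omega_0|\le K\epsilon_N^2}\big(|t_N-t_\infty|+|r_N-r_\infty|\big)\to0\qquad\text{if and only if}\qquad N|\epsilon_N|\to\infty .$$
*Here the finite and the infinite screen have the same tilt $\epsilon_N$, and $\omega$ is real.*

*Proof.* Suppose that $N\epsilon_N\to\tau\in\mathbb R$ along a subsequence, and take $\omega=\omega_0+\zeta\epsilon_N^2$ with $|\zeta|\le K$. The point $\tau^2(\zeta-\mu)$ is either $0$ or in the open upper half-plane, so it is not an eigenvalue of $\mathcal L$. By Proposition 5.1 and Theorem 5.2,
$$t_N-t_\infty\to b\Big(\tau^2m\big(\tau^2(\zeta-\mu)\big)-\frac1{\zeta-\mu}\Big).$$
For $\tau=0$ this limit is nonzero. If $\tau\ne0$ and it vanished for all $\zeta\in[-K,K]$, the meromorphic function $m(y)$ would equal $1/y$. This is impossible, because $m$ is holomorphic at $0$. The condition is therefore necessary.

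Conversely, suppose that $N|\epsilon|\to\infty$, where $\epsilon=\epsilon_N$. Take $\chi\in C_c^\infty(\Omega)$ and put $\chi_N(n)=\chi(n/N)$. For $\sigma'\in X^{\Lambda_N}$,
$$\mathfrak a(\chi_N\sigma^\infty-\sigma^N,\sigma')=\int_{Y^*}\hat\chi_N\,[A(\alpha)-A(0)](\sigma^\infty,\hat\sigma')+\sum_{n\in\Lambda_N}(1-\chi_N(n))\Phi(\sigma'_n).$$
By (5.2), the sum is at most $C\|1-\chi_N\|_{\ell^2(\Lambda_N)}\|\sigma'\|_{|\epsilon|}$.

For $|\alpha|<\omega_0/2$, the $ss$ entry of $A(\alpha)-A(0)$ is $O(|\alpha|^2)$ by evenness, and the other entries are $O(|\alpha|)$. The bounds on $\sigma^\infty$ in Proposition 5.1 hold for $|\epsilon|\le\epsilon_0$, and give
$$\big|[A(\alpha)-A(0)](\sigma^\infty,\hat\sigma')\big|\le C\frac{|\alpha|}{|\epsilon|}\big((|\alpha|+|\epsilon|)|\hat s'|+\|\hat\rho'\|\big).$$
We also have $\||\alpha|\hat\chi_N\|_{L^2}\le C_\chi$. For $|\alpha|\ge\omega_0/2$, we use $\hat\chi_N=O(N^{-\infty})$, the integrability of $1/\beta$, and $\|\hat\sigma'(\alpha)\|\le CN^2\|\sigma'\|_{|\epsilon|}$. Altogether, the integral is at most $C_\chi|\epsilon|^{-1}\|\sigma'\|_{|\epsilon|}$.

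Proposition 6.1 now yields
$$\|\sigma^N-\chi_N\sigma^\infty\|_{|\epsilon|}\le C\|1-\chi_N\|_{\ell^2(\Lambda_N)}+C_\chi/|\epsilon| .$$
By (5.1) and (5.2), uniformly in $\omega$,
$$|t_N-t_\infty|+|r_N-r_\infty|\le C\|1-\chi\|_{L^2(\Omega)}+\frac{C_\chi}{N|\epsilon|}+o(1).$$
Let $N\to\infty$, and then let $\chi\to1$ in $L^2(\Omega)$. ∎

### 6.2 Spherical dimers

It remains to show that the hypotheses can be met.

**Proposition 6.3.** *Let $D_1$ and $D_2$ be balls of radius $R$ centred at $\pm(d/2,0)$, with the axis of $\mathcal R_\epsilon$ orthogonal to $d$. For every sufficiently small $R$, Assumption 2.1 holds for all $d$ in a neighbourhood of $d_*=(\frac12,\frac12)$. For $d$ in an open dense subset of this neighbourhood and sufficiently small $\delta$, we have $\gamma>0$ and $\operatorname{Im}\mathfrak q\not\equiv0$.*

*Proof.* *Assumption 2.1.* For $d=d_*$, the centres form a square lattice, whose Voronoi cells are square prisms. In one prism, let $U$ be the decaying function which equals $1$ on the ball, vanishes on the walls and is harmonic in between. Its extension with alternating signs is the odd periodic capacitary potential. Its energy in the prism is therefore $\lambda_0$.

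Given $V\in\mathbb C^2$, let $u_V$ equal $V_je^{\mathrm i\alpha\cdot n}U$ in the prism around $D_j+(n,0)$. This is a competitor for $\overline V\cdot C^\alpha V$, with energy $\lambda_0|V|^2$. It exceeds the minimum by at least
$$\Big|\int_Y\nabla u_V\cdot\nabla\overline\varphi\Big|^2\Big/\int_Y|\nabla\varphi|^2$$
for every $\alpha$-quasiperiodic $\varphi$ vanishing on the balls. Take for $\varphi$ a bump straddling one wall, on which $\partial_\nu U$ has a strict sign by Hopf's lemma. Doing this for each of the four walls gives
$$\lambda_0|V|^2-\overline V\cdot C^\alpha V\ge c\sum_{n\in\{0,1\}^2}|V_1+e^{\mathrm i\alpha\cdot n}V_2|^2\ge c'|\alpha|^2|V|^2 .$$
Remark 3.3 extends the assumption to nearby $d$.

*The inequality $\gamma>0$.* At $\alpha=0$ and on $\mathcal P$-odd sources, $A=H+\frac{\mathrm i\omega}2\mathsf o\otimes\overline{\mathsf o}$. As $\delta\to0$, the number $k$ therefore tends to the $\epsilon$-derivative of $\int x_3\sigma^\epsilon$, where $\sigma^\epsilon$ is the capacitary charge of $D^\epsilon$ with $Q=(1,-1)$.

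Let $U^\epsilon$ be the periodic capacitary potential with values $\pm1$. The moment $\int x_3\sigma^\epsilon$ vanishes at $\epsilon=0$, and is a positive multiple of the limit of $U^\epsilon$ as $x_3\to+\infty$. To first order, the tilt moves the two balls vertically in opposite directions. Orient it so that $D_1$ rises.

The shape derivative $\dot U$ is periodic, bounded, odd in $x_3$ and harmonic outside the balls. By Hadamard's formula, it equals $\frac{|d|}2\nu_3|\partial_\nu U^0|$ on both spheres. The maximum principle gives $\dot U>0$ for $x_3>0$. Its limit at $+\infty$ is its mean over a high horizontal plane, which is positive. Hence $k\ne0$ for small $\delta$.

*The condition $\operatorname{Im}\mathfrak q\not\equiv0$.* At $(0,\omega_0,0)$, solve $F(\rho,\sigma_1)=\mathsf e(\rho)$ for all $\rho\in X'$, with $\sigma_1\in X'$. Rescale so that $Q(\sigma_1)=(1,1)$. Then $\sigma_1$ is real, is even under $\mathcal P$ and $\mathcal P_3$, and satisfies $H(\rho,\sigma_1)=c_1\mathsf e(\rho)$ on $X'$ for a constant $c_1$. Differentiating $A(w,\sigma_1)=0$ in $\alpha$ gives
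$$\Big(c_1+\frac{\mathrm i\,\mathsf e(\sigma_1)}{2\omega_0}\Big)\nabla_\alpha[\mathsf e(w)]=c_1\nabla_\alpha\mathsf e(\sigma_*)-\nabla_\alpha H(\sigma_*,\sigma_1)=:\Theta .$$
By (3.9) and continuity in $\delta$, it suffices to show that $\Theta\ne0$ at $\delta=0$.

At $\delta=0$, the sources $\sigma_*$ and $\sigma_1$ have charges $(1,\mp1)$, and their periodic potentials are constant on each ball. The number $c_1$ is the potential of $\sigma_1$ minus that of $\sigma_*$ on $D_1$. These quantities, and hence $\Theta$, are defined and real-analytic for $|d-d_*|<\frac18$.

As $R\to0$, the two sources tend to point charges, and $c_1\to2G^{0,0}(d,0)$. Also $\nabla_\alpha\mathsf e(\sigma_*)\to-\mathrm id$. The $\alpha$-gradient of the kernel in $H$ is smooth and odd. At $(d,0)$ it equals
$$\mathrm id\,G^{0,0}(d,0)+\tfrac{\mathrm i}2\nabla Z(d),\qquad Z(d)=\sum_{p\in2\pi\mathbb Z^2\setminus0}\frac{e^{\mathrm ip\cdot d}}{|p|^3},$$
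and $\nabla_\alpha H(\sigma_*,\sigma_1)$ tends to $-2$ times this value. Therefore $\Theta\to\mathrm i\nabla Z(d)$.

Let $\vartheta_y$ be the heat kernel on $\mathbb R/\mathbb Z$ at time $y$. Then
$$Z(d)=\frac2{\sqrt\pi}\int_0^\infty y^{1/2}\big(\vartheta_y(d_1)\vartheta_y(d_2)-1\big)\,\mathrm dy .$$
Since $\vartheta_y$ is positive and strictly decreasing on $(0,\frac12)$, we have $\partial_1Z<0$ for $0<d_1<\frac12$. For small $R$, the analytic function $\Theta$ of $d$ is thus not identically zero. It is nonzero on an open dense set. ∎

## 7 Concluding remarks

We have reduced the resonances and the specular scattering of a large finite metascreen to a Dirichlet problem on the rescaled sample. The coefficients of this problem are read off from the leaky band of the infinite screen. The product $N\epsilon$ decides whether the infinite model is valid. Since the Fano line has quality factor of order $\epsilon^{-2}$, a sample reproduces it precisely when its width, in periods, is much larger than the square root of that quality factor.

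The results do not cover every dimer in [1]. If Assumption 2.1 fails, guided modes may exist at the frequency of the bound state, and our coercivity estimate is no longer available. We have not treated that case, and we have not obtained convergence rates in Theorems 4.3 and 5.2. On the other hand, Sections 4 and 5 and Theorem 6.2 use the high contrast and Assumption 2.1 only through Lemmas 3.1 and 3.2. They apply to any screen with the same symmetries for which the conclusions of these two lemmas hold.
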